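\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\js}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\title{Contracting Cuntz Classes without Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ouseph and Toms proved that the non-compact Cuntz classes of a unital simple $\js$-stable C$^*$-algebra $A$ are contractible, both in $A$ and in $A\otimes\K$. We give a short proof that uses no traces or quasitraces, no strict comparison and no stable rank one. It treats $A$ and $A\otimes\K$ together and does not need a unit.
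\end{abstract}
\maketitle

\section{Introduction}

Cuntz equivalence (\cite{Cuntz}) expresses the idea that two positive elements of a C$^*$-algebra have the same rank. Each equivalence class carries the norm topology, so one can ask for its homotopy type. For the classes of projections this is a question in nonstable K-theory, studied by Jiang and Hua for algebras that absorb the Jiang-Su algebra $\js$ (\cite{Jiang}, \cite{Hua}).

Non-compact classes were first treated by Toms, who proved path connectedness and then the vanishing of all homotopy groups under hypotheses that include real rank zero (\cite{Toms1}, \cite{Toms2}). Ouseph and Toms obtained contractibility for all unital simple $\js$-stable algebras (\cite{OT}). They have since extended path connectedness to unital simple separable pure algebras (\cite{OT2}), but the proof of contractibility in \cite{OT} is the only one we know of.

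Following \cite{OT}, write $\cl a=\{b\in(A\otimes\K)_+ : b\sim a\}$ for the Cuntz class of $a\in(A\otimes\K)_+$, and put $S_a=\{b\in A_+ : b\sim a\}$ when $a\in A_+$. We give an elementary proof of the next statement, whose unital case is \cite[Theorem I]{OT}.

\begin{customthm}{I}\label{main}
Let $A$ be a simple $\js$-stable C$^*$-algebra. Then $S_a$ is contractible for every $a\in A_+$ whose Cuntz class is non-compact, and $\cl a$ is contractible for every $a\in(A\otimes\K)_+$ whose Cuntz class is non-compact.
\end{customthm}

We keep the geometric idea of \cite{OT}: first free a tensor factor $\js$, then exchange a variable element $b$ for the fixed element $a$ along the spectrum of a self-adjoint $h\in\js$. The difficulty is to show that the Cuntz class stays constant during the exchange. In \cite{OT} this is done by computing ranks. That computation calls on the finite/infinite dichotomy for $\js$-stable algebras (\cite{GJS}), on R{\o}rdam's theorems on stable rank one and strict comparison (\cite{Rordam}), and on the fact that non-compact classes are then determined by their ranks. It also needs an element of $\js$ with Lebesgue spectral measure, a product formula for dimension functions, and an extension of that formula to the stabilization.

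None of these is used here. We write down an explicit $h$ in a dimension drop algebra, each of whose level sets has arbitrarily many disjoint translates (Lemma \ref{element}). One chain of inequalities then shows that removing a level set does not change a non-compact class (Lemma \ref{absorb}). We also replace the uniqueness theorem of Dadarlat and Winter (\cite[Theorem 2.2]{DW}), which frees the tensor factor in \cite{OT}, by a product of approximate flips (Lemma \ref{room}).

\section{Preliminaries}

Tensor products are spatial. For positive elements of a C$^*$-algebra $B$, we write $a\precsim b$ if $x_nbx_n^*\to a$ for some $x_n\in B$, and $a\sim b$ if $a\precsim b\precsim a$. It makes no difference to allow $x_n\in B\otimes\K$. Classes are ordered by $\precsim$ and added by direct sum. The only thing we need to know about compactness is that the class of a projection is compact. The following basic rules (see \cite{APT}) will be used without comment.
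\begin{itemize}
\item If $a\le b$, then $a\precsim b$. Also $x^*x\sim xx^*$, and $f(a)\precsim a$ for continuous $f\geq0$ with $f(0)=0$.
\item $\cl{a+b}\le\cl a+\cl b$, with equality if $ab=0$.
\item If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$. The set $\{a : a\precsim b\}$ is closed.
\item Inequalities between sums of classes are preserved by $*$-homomorphisms, and by tensoring on either side with a fixed positive element.
\end{itemize}

We quote three standard facts about $\js$, and none about $\js$-stable algebras.
\begin{enumerate}[(Z1)]
\item $\js$ is unital, separable and nuclear, and $\js\cong\js\otimes\js\cong\js^{\otimes\infty}$. The maps $y\mapsto 1\otimes y$ and $y\mapsto y\otimes1$ from $\js$ to $\js\otimes\js$ are approximately unitarily equivalent (\cite{JS}; see also \cite{TW}).
\item The unitary group of $\js$ is path connected. That is, $K_1(\js)=0$ and $\js$ is $K_1$-injective, as is already true of its building blocks (\cite{JS}, \cite{Jiang}).
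\item $\js$ contains a unital copy of
\[
E=\{f\in C([0,1],M_{2^\infty}\otimes M_{3^\infty}) : f(0)\in M_{2^\infty}\otimes1,\ f(1)\in1\otimes M_{3^\infty}\}
\]
(\cite[Proposition 2.2]{Rordam}; see also \cite[Proposition 3.3]{RW}).
\end{enumerate}

Call $z\in\js_+$ \emph{almost invertible} if for every $n\geq 1$ there is $e\in\js_+$ with
\begin{equation}\label{ai}
\cl 1\le\cl z+\cl e\qquad\text{and}\qquad n\cl e\le\cl z.
\end{equation}
The first lemma says that a non-compact class cannot tell such an element from the unit. It is a concrete version of the known fact that soft classes are fixed by the non-compact class of rank one in the Cuntz semigroup of $\js$ (\cite[Section 7.3]{AnPT}). Using the spectrum near zero as spare room is a familiar device (\cite{PT}).

\begin{lem}\label{absorb}
Let $B$ be a simple C$^*$-algebra, and let $a\in B_+$ have $0$ as an accumulation point of its spectrum. Then $a\otimes z\sim a\otimes1$ in $B\otimes\js$ for every almost invertible $z\in\js_+$.
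\end{lem}

\begin{proof}
Clearly $a\otimes z\precsim a\otimes1$. Given $\varepsilon>0$, put $a_\varepsilon=(a-\varepsilon)_+$ and $c=a(\varepsilon-a)_+$. Then $c$ is nonzero and orthogonal to $a_\varepsilon$. By simplicity, $\|a-\sum_{i=1}^nx_icx_i^*\|<\varepsilon$ for some $x_1,\dots,x_n\in B$. Hence
\begin{equation}\label{soft}
\cl{a_\varepsilon}\le n\cl c\qquad\text{and}\qquad\cl{a_\varepsilon}+\cl c\le\cl a.
\end{equation}
Choose $e$ as in \eqref{ai} for this $n$. Using each inequality in \eqref{ai} and \eqref{soft} once, we get
\begin{align*}
\cl{a_\varepsilon\otimes1}
&\le\cl{a_\varepsilon\otimes z}+\cl{a_\varepsilon\otimes e}
\le\cl{a_\varepsilon\otimes z}+n\cl{c\otimes e}\\
&\le\cl{a_\varepsilon\otimes z}+\cl{c\otimes z}
\le\cl{a\otimes z}.
\end{align*}
Letting $\varepsilon\to0$ gives $a\otimes1\precsim a\otimes z$.
\end{proof}

Next we construct the element along whose spectrum the exchange takes place.

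\begin{lem}\label{element}
There is a self-adjoint $h\in\js$ such that $|h-\lambda|$ is almost invertible for every $\lambda\in\mathbb R$.
\end{lem}

\begin{proof}
By (Z3) we may work in $E$. Identify the diagonals of $M_{2^\infty}$ and $M_{3^\infty}$ with $C(X)$ and $C(Y)$, where $X=(\mathbb Z/2)^{\mathbb N}$ and $Y=(\mathbb Z/3)^{\mathbb N}$. In either algebra, translation of the diagonal by a finitely supported sequence is implemented by a unitary, namely a finite tensor product of permutation matrices. Since $X$ and $Y$ are Cantor sets, there are continuous injections $\alpha:X\to[1,2]$ and $\beta:Y\to[1,2]$. Define $h\in E$ by
\[
h(s,x,y)=(1-s)\alpha(x)-s\beta(y),\qquad (s,x,y)\in[0,1]\times X\times Y.
\]

Fix $n\ge1$ and $\lambda\ge0$, and put $z=|h-\lambda|$. Note that $z\ge1$ at $s=1$. Choose distinct finitely supported $g_0,\dots,g_n\in X$ with $g_0=0$, and define $z_i\in E$ by $z_i(s,x,y)=z(s,x+g_i,y)$. No two of the $z_i$ have a common zero, because none vanishes at $s=1$ and $h$ is injective in $x$ when $s<1$. By compactness there is $\delta\in(0,1)$ with $\max(z_i,z_j)\ge\delta$ whenever $i\ne j$. The functions $e_i=(\delta-z_i)_+$ are therefore pairwise orthogonal, and so
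\begin{equation}\label{squeeze}
e_0+e_1+\dots+e_n\ \le\ \delta 1\ \le\ z+e_0.
\end{equation}
We have $e_i=w_ie_0w_i^*$ for a constant unitary $w_i\in M_{2^\infty}\otimes1$. Since $e_0$ vanishes at $s=1$, the product $w_ie_0^{1/2}$ belongs to $E$, so $e_i\sim e_0$ in $E$. Now \eqref{squeeze} gives $\cl1\le\cl z+\cl{e_0}$ and $n\cl{e_0}=\cl{e_1+\dots+e_n}\le\cl z$.

If $\lambda<0$, then $|h-\lambda|\ge1$ at $s=0$, and $h$ is injective in $y$ when $s>0$. The same argument applies with translations of $Y$.
\end{proof}

The last lemma frees a tensor factor. It is a weak form of \cite[Theorem 2.2]{DW}, and a telescoping argument of the usual intertwining kind proves it directly, because we do not need $\psi$ to be surjective.

\begin{lem}\label{room}
There are a $*$-homomorphism $\psi:\js\otimes\js\to\js$ and a continuous path of unitaries $(u_t)_{t\ge0}$ in $\js$ with $u_0=1$ such that $\lim_{t\to\infty}u_txu_t^*=\psi(x\otimes1)$ for all $x\in\js$.
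\end{lem}

\begin{proof}
Let $D=\js^{\otimes\infty}\cong\js$. It suffices to construct $\psi:D\otimes\js\to D$ and $u_t\in D$. Let $\iota_n:\js\to D$ be the embedding as the $n$th factor, and let $(y_j)$ be a dense sequence in $\js$. By (Z1) there is a unitary $v_n$ in the product of the factors $n$ and $n+1$ with
\begin{equation}\label{flip}
\|v_n\iota_{n+1}(y_j)v_n^*-\iota_n(y_j)\|<2^{-n}\qquad(j\le n).
\end{equation}
By (Z2) there is a unitary path $(v_{n,t})_{t\in[n-1,n]}$ from $1$ to $v_n$ in the same two factors. Put $u_t=v_1\cdots v_{n-1}v_{n,t}$ for $t\in[n-1,n]$.

If $x$ lies in the product of the first $m$ factors, then $u_txu_t^*$ is constant for $t\ge m$. By density, $\rho(x)=\lim_{t\to\infty}u_txu_t^*$ exists for all $x\in D$. By \eqref{flip}, each sequence $(u_n\iota_{n+1}(y_j)u_n^*)_n$ is Cauchy, so $\sigma(y)=\lim_nu_n\iota_{n+1}(y)u_n^*$ exists for all $y\in\js$. The $*$-homomorphisms $\rho$ and $\sigma$ have commuting ranges, since
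\[
\|[\rho(x),\sigma(y)]\|=\lim_n\|[x,\iota_{n+1}(y)]\|=0.
\]
As $\js$ is nuclear, we can define $\psi(x\otimes y)=\rho(x)\sigma(y)$.
\end{proof}

\section{Proof of the Main Theorem}

We recall the statement and assemble the three lemmas.

\begin{customthm}{I}
Let $A$ be a simple $\js$-stable C$^*$-algebra. Then $S_a$ is contractible for every $a\in A_+$ whose Cuntz class is non-compact, and $\cl a$ is contractible for every $a\in(A\otimes\K)_+$ whose Cuntz class is non-compact.
\end{customthm}

\begin{proof}
Let $B$ be $A$ or $A\otimes\K$, and let $a\in B_+$ have non-compact class. We must contract $S=\{b\in B_+ : b\sim a\}$. The spectrum of $a$ accumulates at $0$, since otherwise $a$ would be Cuntz equivalent to the projection $\chi_{(0,\infty)}(a)\in B$. As $B$ is simple, Lemma \ref{absorb} applies to $a$.

Use $\js$-stability to write $B=B_0\otimes\js$. With $\psi$ and $u_t$ from Lemma \ref{room}, put $\Psi=\id_{B_0}\otimes\psi:B\otimes\js\to B$, and let $U_t=1\otimes u_t$, a unitary multiplier of $B$.

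\subsection{The First Homotopy}
We have $U_tbU_t^*\to\Psi(b\otimes1)$ for elementary tensors $b$, and hence for all $b\in B$. Set
\[
F_t(b)=U_tbU_t^*\quad(0\le t<\infty),\qquad F_\infty(b)=\Psi(b\otimes1).
\]
The $F_t$ are linear contractions and $t\mapsto F_t(b)$ is continuous for each $b$, so $F$ is jointly continuous on $[0,\infty]\times B$. Let $b\in S$. Then $F_t(b)\sim b$ for finite $t$. Also $F_\infty(b)\sim b$, because $U_tbU_t^*\to F_\infty(b)$ and $U_t^*F_\infty(b)U_t\to b$. Thus $F$ is a homotopy in $S$ from the identity to $F_\infty$.

\subsection{The Second Homotopy}
Take $h$ from Lemma \ref{element}. For $t\in[0,\pi]$ let $h_t=(\cos t)1+(\sin t)h$, with positive and negative parts $h_t^+$ and $h_t^-$. Set
\[
G_t(b)=\Psi(b\otimes h_t^++a\otimes h_t^-),\qquad b\in S.
\]
This is jointly continuous. Since $h_0=1$ and $h_\pi=-1$, we have $G_0=F_\infty$ on $S$, and $G_\pi$ is constant.

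It remains to see that $G_t(b)\in S$. The element $|h_t|$ is either $1$ or a positive multiple of $|h+\cot t|$, so $a\otimes|h_t|\sim a\otimes1$ by Lemmas \ref{absorb} and \ref{element}. As $h_t^+h_t^-=0$ and $b\sim a$,
\[
\cl{b\otimes h_t^++a\otimes h_t^-}=\cl{a\otimes h_t^+}+\cl{a\otimes h_t^-}=\cl{a\otimes|h_t|}=\cl{a\otimes1}.
\]
Applying $\Psi$ gives $G_t(b)\sim F_\infty(a)\sim a$. Therefore $F$ followed by $G$ contracts $S$ to a point.
\end{proof}

\begin{remark}
Simplicity and non-compactness served only to produce \eqref{soft}. The same proof therefore contracts $\{b\in B_+ : b\sim a\}$ in any $\js$-stable C$^*$-algebra $B$, simple or not, provided that for each $\varepsilon>0$ there are $c\in(B\otimes\K)_+$ and $n\ge1$ satisfying \eqref{soft}. This covers every class that is strongly soft in the sense of Thiel and Vilalta (\cite{TV}).
\end{remark}

\end{document}
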